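\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Kodaira dimension of analytic fiber spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Iitaka inequality is false for general compact complex manifolds. We show
that it becomes true for all of them when the total space is measured by its
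algebraic dimension: every fibration $X\to Y$ with very general fiber $F$
satisfies $a(X)\geq a(Y)+\kappa(F)$. We then determine the compact complex
surfaces over which the original inequality holds for every fibration. No
K\"ahler hypothesis is made on the total space or on the fibers.
\end{abstract}
\maketitle

\section{Introduction}

Consider a fibration $p:X\to Y$ of compact connected complex manifolds, that is,
a surjective holomorphic map with connected fibers, and let $F$ be a very
general fiber. Iitaka's conjecture $C_{n,m}$ \cite{Iit72} is the inequality
\begin{equation}\label{iitaka}
\kappa(X)\geq\kappa(Y)+\kappa(F).
\end{equation}
For projective manifolds it was proved over curves in \cite{Kaw82}, over abelian
varieties in \cite{CP17} and over surfaces in \cite{Cao18}. Recent preprints
prove it for all projective manifolds \cite{Ope26a,FX26}, and for manifolds in
Fujiki's class $\mathcal C$ \cite{Ope26b}. For arbitrary compact complex
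manifolds, however, \eqref{iitaka} is false \cite{NU73,Mag12,Fei15}. The
semipositivity of direct images, on which all those proofs depend, is false as
well, cf.\ \cite[\S6]{Fuj13}.

\smallskip

\noindent Our subject is what remains of \eqref{iitaka} in this generality. We do
not improve on \cite{Ope26a,Ope26b} for projective or K\"ahler manifolds, and we
do not use these works. Write $a(X)$ for the algebraic dimension of $X$, the
transcendence degree of its field of meromorphic functions. The main result is an
addition inequality with no hypothesis on the manifolds.

\begin{theorem}\label{main}
Let $p:X\to Y$ be a fibration of compact complex manifolds, and let $\Delta$ be an
effective $\Q$-divisor such that $(X,\Delta)$ is klt. Let $F$ be a very general
fiber and $\Delta_F=\Delta|_F$. Then
\begin{equation}\label{mainineq}
a(X)\geq a(Y)+\kappa(K_F+\Delta_F).
\end{equation}
In particular, $a(X)\geq\kappa(Y)+\kappa(F)$.
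\end{theorem}

If $Y$ is Moishezon, \eqref{mainineq} is classical, and it holds for any line
bundle on $X$ in place of $K_X+\Delta$, cf.\ \cite[\S12]{Uen75}. For other bases
the canonical bundle is essential. For instance, if $L$ is a non-torsion flat
line bundle on a torus of algebraic dimension zero, then $\PP(\cO\oplus L)$ has
algebraic dimension zero, although it is projective over the torus.

\begin{corollary}\label{cor}
If $a(X)=a(Y)$, then $\kappa(F)\leq0$. In particular, the very general fiber of
any fibration of a compact complex manifold of algebraic dimension zero has
Kodaira dimension at most zero.
\end{corollary}

This applies to the Albanese map of a manifold of algebraic dimension zero. The
fibers of that map were studied by Ueno when they have dimension at most two
\cite[\S13]{Uen75}, and by Fujiki when $X$ is in class $\mathcal C$
\cite{Fuj83a}.

\smallskip

Our second result is the analytic counterpart of the theorem of \cite{Cao18}. It
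settles the original inequality over surfaces.

\begin{theorem}\label{surfaces}
For a compact complex surface $Y$ with $\kappa(Y)\geq0$, the following are
equivalent.
\begin{enumerate}
\item[(i)] For every fibration $X\to Y$ from a compact complex manifold and every
effective klt $\Q$-divisor $\Delta$ on $X$, we have
$\kappa(K_X+\Delta)\geq\kappa(K_F+\Delta_F)+\kappa(Y)$.
\item[(ii)] $Y$ is bimeromorphic to a K3 surface of algebraic dimension zero.
\end{enumerate}
\end{theorem}

The new implication is (ii)$\Rightarrow$(i). It is a case of
Theorem~\ref{nodiv}, which holds in every dimension and covers, for example, all
simply connected bases without divisors.

\bigskip

The proofs go as follows. In place of positivity we use a topological remark: a
compact complex manifold with a nonzero holomorphic top form cannot map onto
$\PP^1$ with only two singular fibers. For projective manifolds, results of this
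kind are due to Beauville \cite{Bea81} and Viehweg--Zuo \cite{VZ01}. Here it
follows from a cup product argument of Lusternik--Schnirelmann type.

\smallskip

Next we consider the image of a pluricanonical map of $F$ together with the
discriminant of this map. If the pair had infinitely many projective symmetries,
the closure of a general orbit of a one-parameter subgroup would contradict the
remark above. The passage from pluricanonical to canonical forms is the cyclic
covering trick of the Deligne--Nakamura--Ueno finiteness theorem
\cite[\S14]{Uen75}. As the symmetry group is finite, we can select finitely many
projective coordinate systems on each fiber, meromorphically in the base. Their
symmetric functions give Theorem~\ref{main}.

\smallskip

For Theorem~\ref{surfaces} we follow the plan of the flat case in \cite{Cao18}:
we apply Campana's uniformization theorem \cite{Cam04}, take products of
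conjugate sections, and extend them by a uniform bound. The Hermitian flatness
used there is not available. We replace it by the coordinate systems just found
and by a study of periods.

\section{Preparation}

\noindent We collect here the facts on pluricanonical forms that will be needed.
A Zariski open set is the complement of a nowhere dense closed analytic subset.
For a vector bundle $\cV$, the space $\PP(\cV)$ parametrizes rank one quotients.

A meromorphic section $s$ of $mK_V$ on a complex manifold $V$ defines a measure
$|s|^{2/m}$. We call $s$ \emph{integrable} if this measure has finite mass. The
property is bimeromorphically invariant. It holds for all sections of
$m(K_V+\Delta)$ when $V$ is compact and $(V,\Delta)$ is klt. For $m=1$, an
integrable form is holomorphic.

Let $f:V\to T$ be a proper holomorphic map, $D$ a divisor on $V$, and
$T^\circ\subset T$ a smooth open subset. We say that $(V,D)$ is \emph{log smooth
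over} $T^\circ$ if, on $f^{-1}(T^\circ)$, the support of $D$ has simple normal
crossings and $f$ is a submersion on $V$ and on every stratum of $\Supp D$.

\medskip

Let $N$ be a line bundle on $V$ and $s$ a nonzero meromorphic section of $mN$. We
denote by $V[s]$ the functorial resolution of the closure of
$\{u\in N: u^m=s\}$ in the fiberwise compactification of $N$. Functorial means
that the resolution commutes with isomorphisms and with smooth morphisms, cf.\
\cite{Tem12}. The manifold $V[s]$ may be disconnected. The group $\mu_m$ acts on
it, and it carries a tautological $m$-th root of $s$.

\begin{lemma}\label{cover}
If $(V,\Div s)$ is log smooth over $T^\circ$, then $V[s]\to T$ is a submersion
over $T^\circ$.
\end{lemma}

\begin{proof}
Locally there are coordinates $(t,x)$, with $t$ coming from $T^\circ$, in which
$s$ is a unit times a Laurent monomial in $x$. After rescaling $u$ by an $m$-th
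root of the unit, the equation $u^m=s$ does not involve $t$. So the cover is
locally a product with the base, and by functoriality so is its resolution.
\end{proof}

The next two statements are our substitute for semipositivity.

\begin{proposition}\label{twofibers}
Let $W$ be a compact connected complex manifold and $g:W\to\PP^1$ a surjective
holomorphic map which is a submersion over $\C^*$. Then $H^0(W,K_W)=0$.
\end{proposition}

\begin{proof}
Put $d=\dim W$. After blowing up inside the fibers $W_0$ and $W_\infty$, we may
assume that their supports have simple normal crossings. Set
$U_0=W\setminus W_\infty$ and $U_\infty=W\setminus W_0$. By Ehresmann's theorem,
$g$ is a fiber bundle over $\C^*$. Hence $g^{-1}(\{|z|<r\})\subset U_0$ is a
homotopy equivalence for each $r>0$. Letting $r\to0$ and using properness, we get
\begin{equation}\label{retract}
H^d(U_0,\C)\simeq H^d(W_0,\C).
\end{equation}

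Let $\Omega\in H^0(W,K_W)$; it is a closed form. The cohomology of $W_0$ is
computed by the Mayer--Vietoris double complex of smooth forms on the components
of $W_0$ and their intersections. These have complex dimension less than $d$, so
$\Omega$ restricts to the zero cochain. By \eqref{retract}, the class $[\Omega]$
vanishes on $U_0$, and therefore comes from $H^d(W,U_0)$. In the same way,
$[\overline\Omega]$ comes from $H^d(W,U_\infty)$. Their product comes from
$H^{2d}(W,U_0\cup U_\infty)=0$. Thus $\int_W\Omega\wedge\overline\Omega=0$, and
$\Omega=0$.
\end{proof}

\begin{proposition}\label{pluritwo}
Let $V$ be a compact connected complex manifold, $g:V\to\PP^1$ a surjective
holomorphic map, and $\sigma$ a nonzero integrable meromorphic section of $mK_V$.
Then $(V,\Div\sigma)$ is not log smooth over $\C^*$.
\end{proposition}

\begin{proof}
On a connected component $W$ of $V[\sigma]$, the root of $\sigma$ is a nonzero
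integrable top form, so it is holomorphic. If the pair were log smooth over
$\C^*$, Lemma~\ref{cover} would contradict Proposition~\ref{twofibers}.
\end{proof}

\medskip

\noindent The rest of this section is used only for Theorem~\ref{surfaces}. We
first express fiber integrals through periods.

\begin{proposition}\label{periods}
Let $f:V\to T$ be a proper submersion of connected complex manifolds and $L$ a
line bundle on $T$. Let $s$ be a nonzero meromorphic section of $mK_{V/T}-f^*L$
which is integrable on the general fiber. Then on a Zariski open set
$T^\circ\subset T$ there are a local system $\cH$, a flat Hermitian form $Q$ on
$\cH$ (possibly indefinite), and a holomorphic morphism
$\pi:L\to\cH\otimes\cO$, such that
\begin{equation}\label{norm}
Q(\pi(\ell),\pi(\ell))=\Big(\int_{V_t}|s(\ell)|^{2/m}\Big)^m
\qquad\text{for } t\in T^\circ,\ \ell\in L_t .
\end{equation}
In particular, $\pi\neq0$.
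\end{proposition}

\begin{proof}
After a log resolution, $(V,\Div s)$ is log smooth over a Zariski open set
$T^\circ$. Let $d$ be the fiber dimension and $\ell$ a local frame of $L$. By
Lemma~\ref{cover}, the covers attached to $s(\ell)$ form a smooth proper family.
The root $\Omega$ of $s(\ell)$ is a relative $d$-form on this family. It has no
vertical pole and is integrable on the general fiber, so it is holomorphic.

The fiberwise class $[\Omega]$ is a holomorphic section of the flat bundle of
$d$-th cohomology groups. This follows from the relative holomorphic Poincar\'e
lemma and needs no K\"ahler assumption. The class lies in the sub-local system $H$
on which $\mu_m$ acts by the tautological character. The flat Hermitian form
$i^{d^2}\int\alpha\wedge\overline\beta$, suitably normalized, takes the value
$\int_{V_t}|s(\ell)|^{2/m}$ on $[\Omega]$.

If $\ell$ is multiplied by a unit $h$, a choice of $h^{1/m}$ identifies the two
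families of covers and multiplies $\Omega$ by $h^{1/m}$. Two choices differ by an
element of $\mu_m$, which acts trivially on $H^{\otimes m}$. Hence
$\cH=H^{\otimes m}$, its induced form $Q$, and $\pi(\ell)=[\Omega]^{\otimes m}$
are well defined on $T^\circ$.
\end{proof}

The following extension statement plays the role of the uniform estimate which
\cite{Cao18} draws from the Ohsawa--Takegoshi theorem. We regard sections of
$M(K_{X/Y}+\Delta)$ as meromorphic sections of $MK_{X/Y}$.

\begin{proposition}\label{extension}
Let $p:X\to Y$ be a fibration, smooth over a Zariski open set $U$, and let
$\Delta\geq0$ be a $\Q$-divisor with $M\Delta$ integral. Let $S$ be a holomorphic
section of $M(K_{X/Y}+\Delta)$ on $p^{-1}(U)$. If $\int_{X_y}|S|^{2/M}$ is bounded
for $y$ in a dense subset of $U$, then $S$ extends holomorphically to $X$.
\end{proposition}

\begin{proof}
By Hartogs' theorem, it is enough to extend $S$ near a general point of a prime
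divisor $D\subset X\setminus p^{-1}(U)$. Take a small coordinate ball $B(0,2r)$
around this point which meets $\Supp\Delta\cup p^{-1}(Y\setminus U)$ only along
$D$, and which maps into a coordinate chart of $Y$. Write
$S=h\cdot(dz/p^*dy)^M$, with $h$ holomorphic outside $D$.

Since $dp$ is bounded on the ball, the measure $|dz/p^*dy|^2$ on a smooth fiber
dominates a fixed positive multiple of the Euclidean volume $d\lambda$ of that
fiber. Let $x\in B(0,r)\setminus D$ and $y=p(x)$. Then $X_y\cap B(x,r)$ is a closed
complex submanifold of $B(x,r)$, on which $|h|^{2/M}$ is plurisubharmonic. The
mean value inequality on such submanifolds gives
\[
|h(x)|^{2/M}\leq C_1\int_{X_y\cap B(x,r)}|h|^{2/M}\,d\lambda
\leq C_2\int_{X_y}|S|^{2/M},
\]
with constants independent of $x$. So $h$ is bounded on a dense subset of
$B(0,r)\setminus D$, hence on all of it, and it extends across $D$.
\end{proof}

Finally, we recall Campana's theorem \cite[Thm 6.4]{Cam04} in dimension two. A
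compact K\"ahler surface with quotient singularities and $c_1=0$ has a finite
cover, \'etale over the smooth locus, which either is a torus or has simply
connected smooth locus.

\begin{proposition}\label{K3}
A K3 surface $Y$ with $a(Y)=0$ is bimeromorphic to $W/\Gamma$, where $W$ is a
normal compact surface without curves and $\Gamma$ is a finite group. Moreover,
either $W_{\rm reg}$ is simply connected, or $W$ is a torus and
$H^1(W,\C)^\Gamma=0$.
\end{proposition}

\begin{proof}
The curves on $Y$ form a finite, negative definite configuration of
$(-2)$-curves, cf.\ \cite{BHPV}. Contracting them gives a surface $Y_0$ without
curves, with Du Val singularities and trivial canonical class. It is K\"ahler by
\cite{Fuj83b}. Let $W\to Y_0$ be the cover given by Campana's theorem. It is
Galois if $W_{\rm reg}$ is simply connected. If $W$ is a torus, it becomes Galois
after an isogeny, and $H^1(W,\C)^\Gamma=H^1(Y_0,\C)=0$.
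\end{proof}

\section{Proof of the main theorem}

\noindent We begin with a statement about a single fiber.

\begin{proposition}\label{stabilizer}
Let $F$ be a compact connected complex manifold and $E\neq0$ a finite dimensional
space of integrable meromorphic sections of $mK_F$. Assume that the associated map
$\varphi:F\to\PP(E)$ is holomorphic, so that for a fixed divisor $D$ we have
\[
\Div s=D+\varphi^*H_s\qquad (0\neq s\in E),
\]
where $H_s$ is the hyperplane defined by $s$. Put $Z=\varphi(F)$. Let
$B\subsetneq Z$ be a closed algebraic subset such that $Z\setminus B$ is smooth
and $(F,D)$ is log smooth over $Z\setminus B$. Then only finitely many projective
transformations of $\PP(E)$ preserve both $Z$ and $B$.
\end{proposition}

\begin{proof}
These transformations form a linear algebraic group. Suppose that it is infinite.
Then it has a subgroup $G_1$ isomorphic to $\mathbb G_a$ or $\mathbb G_m$. As $Z$ is
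irreducible and spans $\PP(E)$, the action of $G_1$ on $Z$ is nontrivial. By Borel's
fixed point theorem, $G_1$ preserves a hyperplane $H_s$. The nonempty open set
$Z\setminus(B\cup H_s)$ is invariant, and $(F,\Div s)$ is log smooth over it.

By Rosenlicht's theorem \cite{Ros56}, there are a dense invariant open set
$Z'\subset Z\setminus(B\cup H_s)$ and a smooth morphism $q:Z'\to R$ to a smooth
variety whose fibers are orbits. Each fiber is isomorphic to $\C$ or to $\C^*$.
Choose smooth projective compactifications $\overline R\supset R$ and
$\overline Z\supset Z'$ such that $q$ and the inclusion $Z'\subset Z$ extend to
morphisms on $\overline Z$. Let $\overline F$ be a resolution of the closure of
$\varphi^{-1}(Z')$ in $F\times_Z\overline Z$ which is an isomorphism over
$\varphi^{-1}(Z')$. We obtain holomorphic maps
\[
\overline F\longrightarrow\overline Z\longrightarrow\overline R ,
\]
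and the inverse image of $Z'$ in $\overline F$ is $\varphi^{-1}(Z')$.

For general $t\in R$, the fiber $\overline Z_t$ is a smooth curve in which the
orbit $q^{-1}(t)$ is dense. So we may identify $\overline Z_t$ with $\PP^1$ in such a
way that $\C^*\subset q^{-1}(t)$. The fiber $\overline F_t$ is a compact manifold.
Let $V$ be one of its components meeting $\varphi^{-1}(Z')$; it maps onto
$\overline Z_t$.

Divide $s$ by the $m$-th power of a local generator of $K_R$ and restrict to $V$.
This gives a nonzero meromorphic section $\sigma$ of $mK_V$. Since $s$ is
integrable on $\overline F$, Fubini's theorem shows that $\sigma$ is integrable
for almost every $t$. Over $q^{-1}(t)$ we have $\Div\sigma=(\Div s)|_V$. Log
smoothness is preserved by base change, so $(V,\Div\sigma)$ is log smooth over
$\C^*$. This contradicts Proposition~\ref{pluritwo}.
\end{proof}

The next proposition turns finiteness of symmetries into meromorphic functions.

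\begin{proposition}\label{frames}
Let $\cV$ be a vector bundle of rank $r+1$ on a compact connected complex manifold
$Y$. Let $\cA,\cB\subset\Sym^l\cV$ be coherent subsheaves which are subbundles over
a Zariski open set $U$. Assume that the stabilizer of $(\cA_y,\cB_y)$ in
$\PGL(\cV_y)$ is finite for all $y\in U$. Then, after shrinking $U$:
\begin{enumerate}
\item[(i)] $\PP(\cV)$ becomes trivial on a finite \'etale cover of $U$;
\item[(ii)] there is a meromorphic map $\theta$ from $\PP(\cV)$ to a projective
variety which is holomorphic over $U$ and finite on $\PP(\cV_y)$ for all $y\in U$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $G=\PGL_{r+1}(\C)$. The isomorphisms $\psi:\PP(\cV_y)\to\PP^r$, $y\in U$, form
a principal $G$-bundle $P\to U$. Each $\psi$ carries $(\cA_y,\cB_y)$ to a point
$c(\psi)$ of a product of two Grassmannians of $\Sym^l\C^{r+1}$. The map $c$ is
holomorphic and $G$-equivariant. Let $S$ be the Zariski closure of $c(P)$. It is
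$G$-invariant, and it is irreducible because $P$ is a connected manifold. The points
with finite stabilizer form a nonempty Zariski open subset of $S$.

Choose a smooth point $x_0\in S$ with finite stabilizer. Choose also an irreducible
locally closed subvariety $\Sigma\subset S$, smooth at $x_0$, whose tangent space
there is complementary to that of the orbit. The morphism
\[
\mu:G\times\Sigma\to S,\qquad (g,x)\mapsto g^{-1}x,
\]
is \'etale at $(1,x_0)$, hence dominant and generically finite. Let $S^\circ$ be the
largest open set over which $\mu$ is finite \'etale, and $N$ the degree. The set
$S^\circ$ is nonempty, and it is $G$-invariant because $\mu$ is equivariant for
$h\cdot(g,x)=(gh^{-1},x)$. So for $x\in S^\circ$ there are exactly $N$ elements
$g\in G$ with $gx\in\Sigma$, and
\[
\Theta:S^\circ\times\PP^r\to\Sym^N\PP^r,\qquad
\Theta(x,z)=\sum_{g:\,gx\in\Sigma}[gz],
\]
is a $G$-invariant morphism. It is finite on each $\{x\}\times\PP^r$.

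The set $c^{-1}(S\setminus S^\circ)$ is a proper $G$-invariant analytic subset of
$P$, so it is the inverse image of a nowhere dense analytic subset of $U$. Near any
point of $Y$, choose a holomorphic trivialization $\psi_0$ of $\cV$. Since $\cA$ and
$\cB$ are coherent, the map $c_0(y)=c(\psi_0(y))$ is meromorphic, also across
$Y\setminus U$. Hence the subset just found has analytic closure in $Y$. We remove it
from $U$, so that $c(P)\subset S^\circ$.

Now $c^{-1}(\Sigma)\to U$ is locally the pull-back of $\mu$ by $c_0$. It is therefore
a finite \'etale cover, and $\PP(\cV)$ has a tautological trivialization on it. This
proves (i). For (ii), put
\[
\theta(y,z)=\Theta\big(c_0(y),\psi_0(y)z\big).
\]
By invariance of $\Theta$, this does not depend on $\psi_0$. It is meromorphic on all
of $\PP(\cV)$, because $c_0$ is meromorphic and maps the points of $U$ into
$S^\circ$, and $\Theta$ is a rational map which is regular on $S^\circ\times\PP^r$.
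\end{proof}

\noindent We can now prove Theorem~\ref{main}, in a more precise form.

\begin{theorem}\label{mainprecise}
In the setting of Theorem~\ref{main}, let $m\geq1$ be such that $m\Delta$ is integral
and $\cV_m=p_*\cO_X(m(K_{X/Y}+\Delta))$ is nonzero. Then $\PP(\cV_m)$ becomes trivial
on a finite \'etale cover of a Zariski open subset of $Y$. Moreover, if the map
defined by $|m(K_F+\Delta_F)|$ has image of dimension $k$, then $a(X)\geq a(Y)+k$.
\end{theorem}

\begin{proof}
Choose a modification $Y'\to Y$, with $Y'$ smooth, on which the pull-back of $\cV_m$
modulo torsion is a vector bundle $\cV$. Choose a modification $X'\to X$, with $X'$
smooth, such that the relative map defined by $\cV_m$ becomes a holomorphic map
$\varphi:X'\to\PP(\cV)$. Evaluation of sections gives a nonzero meromorphic section
of $mK_{X'/Y'}-\varphi^*\cO(1)$. Let $D$ be its divisor. After blowing up $X'$
further, we may assume that $\Supp D$ has simple normal crossings.

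Put $Z=\varphi(X')$. Let $B\subset Z$ be the union of $Z_{\rm sing}$ and of the images
of the loci where $\varphi$, restricted to $X'$ or to a stratum of $\Supp D$, has rank
less than $\dim Z$. By the theorems of Remmert and Sard, $B$ is a proper closed
analytic subset of $Z$. The pair $(X',D)$ is log smooth over $Z\setminus B$.

Let $y$ lie in a sufficiently small Zariski open set $U\subset Y'$, which we identify
with its image in $Y$. Then $X'\to Y'$ is smooth over $U$, the pair
$(X_y,\Delta|_{X_y})$ is klt, and
\[
\cV_y=H^0\big(X_y,m(K_{X_y}+\Delta|_{X_y})\big)
\]
is a space of integrable forms on $X'_y$. We also have $Z_y=\varphi(X'_y)$,
$\dim Z_y=k$ and $B_y\neq Z_y$. The map $Z\setminus B\to Y'$ is a submersion over $U$,
because $X'\to Y'$ is one and $\varphi$ is onto $Z$. Hence $Z_y\setminus B_y$ is smooth,
and $(X'_y,D|_{X'_y})$ is log smooth over it. By Proposition~\ref{stabilizer}, the
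stabilizer of $(Z_y,B_y)$ in $\PGL(\cV_y)$ is finite.

As $Y'$ is compact, there is an integer $l$ such that the twisted ideal sheaves
$\mathcal I_Z(l)$ and $\mathcal I_B(l)$ on $\PP(\cV)$ are generated by their direct
images $\cA,\cB\subset\Sym^l\cV$. Shrink $U$ so that $\cA$ and $\cB$ are subbundles
over it. The polynomials in $\cA_y$ and $\cB_y$ have zero sets $Z_y$ and $B_y$. So the
stabilizer of $(\cA_y,\cB_y)$ is finite, and Proposition~\ref{frames} applies. Its
part (i) is our first assertion.

By part (ii), $\theta\circ\varphi$ is a meromorphic map from $X'$ to a projective
variety, and it has generic rank $k$ on $X'_y$. Hence there are $k$ meromorphic
functions on $X$ whose differentials are generically independent along the fibers of
$p$. On $Y$ there are $a(Y)$ meromorphic functions with generically independent
differentials. Together they give $a(Y)+k$ algebraically independent meromorphic
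functions on $X$.
\end{proof}

Theorem~\ref{main} is empty if $\kappa(K_F+\Delta_F)=-\infty$. Otherwise it follows by
taking $m$ sufficiently divisible. Corollary~\ref{cor} is then immediate.

\section{Bases without divisors}

\noindent We return to the Kodaira dimension of the total space.

\begin{theorem}\label{nodiv}
Let $Y$ be a compact complex manifold bimeromorphic to $W/\Gamma$, where $W$ is a
normal compact connected complex space without divisors and $\Gamma$ is a finite group
of automorphisms of $W$. Assume that
\begin{enumerate}
\item[(a)] $W_{\rm reg}$ is simply connected, or
\item[(b)] $W$ is a torus and $H^1(W,\C)^\Gamma=0$.
\end{enumerate}
Then for every fibration $p:X\to Y$ from a compact complex manifold and every effective
klt $\Q$-divisor $\Delta$ on $X$, we have
\[
\kappa(K_{X/Y}+\Delta)=\kappa(K_F+\Delta_F).
\]
In particular, $\kappa(K_X+\Delta)\geq\kappa(K_F+\Delta_F)+\kappa(Y)$.
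\end{theorem}

\begin{proof}
Put $k=\kappa(K_F+\Delta_F)$. Since $W$ has no divisors, $a(Y)=0$. Thus
$\kappa(Y)\leq0$, and the last assertion follows from the first. Also, global sections
of $\cV_m$ which are independent over $\C$ are independent over the field of
meromorphic functions of $Y$, hence at a general point. So
$h^0(Y,\cV_m)\leq\operatorname{rank}\cV_m$, which gives $\kappa(K_{X/Y}+\Delta)\leq k$.

For the other inequality we may assume $k\geq0$. Fix $m$ such that $m\Delta$ is integral
and $|m(K_F+\Delta_F)|$ has image of dimension $k$. Let $U\subset Y$ be a Zariski open
set as in Theorem~\ref{mainprecise}. Shrink it so that $p$ is smooth over $U$, and so
that $U=U_W/\Gamma$ for a Zariski open set $U_W\subset W_{\rm reg}$ on which $\Gamma$
acts freely.

The complement of $U_W$ in $W$ has codimension at least two. By the Remmert--Stein
theorem, a divisor of $U_W$ would extend to $W$. Therefore
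\begin{equation}\label{codim}
\text{every proper closed analytic subset of $U_W$ has codimension at least two.}
\end{equation}
In particular, all Zariski open subsets of $U_W$ have fundamental group
$\pi_1(W_{\rm reg})$, which is trivial or free abelian.

In case (b) we may pass to the cover of $W$ given by multiplication by a positive
integer, replacing $\Gamma$ by the group of all lifts of its elements. The hypotheses
are unchanged. By Theorem~\ref{mainprecise}, we may thus assume in both cases that
$\PP(\cV_m)$ is trivial on $U_W$. So the pull-back of $\cV_m$ to $U_W$ has the form
\begin{equation}\label{split}
\cV_W=L\otimes E,
\end{equation}
where $L$ is a line bundle on $U_W$ and $E$ is a vector space. Each nonzero $v\in E$
defines an inclusion $L\to\cV_W$. Applying Proposition~\ref{periods} to the pulled back
family, we get a Zariski open set $U_v\subset U_W$ and a nonzero morphism
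$\pi_v:L\to\cH_v\otimes\cO$ on $U_v$. The local system $\cH_v$ and its Hermitian form
extend to $W_{\rm reg}$.

\medskip

\emph{Step 1: We may assume that $L$ is trivial.}
Fix $v\neq0$. As the monodromy is abelian, $\cH_v$ has a filtration by local systems with
rank one quotients. The smallest term containing the image of $\pi_v$ gives a nonzero
morphism from $L$ to a flat line bundle $L_0$ on $W_{\rm reg}$. By \eqref{codim}, this
morphism extends to $U_W$ and has no zeros. So $L\simeq L_0|_{U_W}$, which settles case (a).

In case (b) we have $L_0\in\Pic^0(W)$. The bundle $\det\cV_W=L^{\otimes\dim E}$ comes from
$U$, and the restriction $\Pic(W)\to\Pic(U_W)$ is injective. Hence $L_0^{\otimes\dim E}$
lies in $\Pic^0(W)^\Gamma$. This group is finite, because $H^1(W,\C)^\Gamma=0$. So $L_0$ is
torsion, and it becomes trivial after a further multiplication by an integer.

\medskip

\emph{Step 2: The fiber integrals are bounded.}
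By Step 1 and \eqref{split}, each $v\in E$ defines a section $s_v$ of $\cV_W$, and
$v\mapsto s_v(w)$ is an isomorphism from $E$ to the fiber at each $w\in U_W$. For $v\neq0$,
the morphism $\pi_v$ is now a holomorphic section of the flat bundle $\cH_v\otimes\cO$ on
$U_v$. In case (a) its components are holomorphic functions. They extend to the normal
compact space $W$, so they are constant. In case (b) the section extends to the compact
torus $W$ by Hartogs' theorem. In both cases $Q(\pi_v,\pi_v)$ is bounded. By \eqref{norm},
\begin{equation}\label{bounded}
\sup_{w\in U_v}\int_{X_{y(w)}}|s_v(w)|^{2/m}<\infty ,
\end{equation}
where $y(w)\in U$ is the image of $w$.

\medskip

\emph{Step 3: Construction of sections on $X$.}
Put $M=m|\Gamma|$. The product of the conjugates of $s_v$ descends to a holomorphic section
$S_v$ of $M(K_{X/Y}+\Delta)$ on $p^{-1}(U)$, with
\[
S_v|_{X_y}=\prod_{w\mapsto y}s_v(w).
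\]
H\"older's inequality gives
\[
\int_{X_y}|S_v|^{2/M}\leq\prod_{w\mapsto y}\Big(\int_{X_y}|s_v(w)|^{2/m}\Big)^{1/|\Gamma|}.
\]
By \eqref{bounded}, the right hand side is bounded on a dense open subset of $U$. So $S_v$
extends to $X$, by Proposition~\ref{extension}.

Fix a general $y\in U$. We view $S_v|_{X_y}$ as a product of $|\Gamma|$ linear forms on
$\PP(\cV_{m,y})$. At any given point of this projective space, none of the factors vanishes
for general $v$. So these products span a base point free subsystem of $|\cO(|\Gamma|)|$,
which defines a finite map. Hence the sections $S_v$ map $X_y$ onto a variety of dimension
$k$, and $\kappa(K_{X/Y}+\Delta)\geq k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
Proposition~\ref{K3} and Theorem~\ref{nodiv} show that (ii) implies (i). Suppose that
$\kappa(Y)\geq0$ and that (ii) fails. By the classification of surfaces \cite{BHPV}, either
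$a(Y)>0$ or $Y$ is bimeromorphic to a torus. Propositions~\ref{twistor} and~\ref{bundle} in
the appendix then give a fibration over $Y$ with $\kappa(F)=0$ and $\kappa(X)=-\infty$. So
(i) fails, already for $\Delta=0$.
\end{proof}

\section{Appendix}

\noindent For completeness we give the two counterexamples used above. The constructions are
known: see \cite{Fei15} for the first, and \cite{NU73}, \cite[Remark 15.3]{Uen75} and
\cite{Mag12} for the second.

\begin{proposition}\label{twistor}
Let $Y$ be a compact complex manifold with $a(Y)>0$. There is a fibration $X\to Y$ whose
general fiber is a K3 surface and such that $\kappa(X)=-\infty$.
\end{proposition}

\begin{proof}
The twistor space of a K3 surface is a smooth family $\tau:\mathcal T\to\PP^1$ of K3 surfaces
with $K_{\mathcal T/\PP^1}=\tau^*\cO(-2)$, cf.\ \cite{HKLR}. Take a modification $Y'\to Y$ with
a nonconstant holomorphic map $h:Y'\to\PP^1$, and put $A=h^*\cO(1)$. Let $X\to Y'$ be the
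pull-back of $\tau$ by the $N$-th power of the meromorphic function $h$. Then $K_X$ is the
pull-back of $K_{Y'}-2NA$. For a Gauduchon metric on $Y'$, the bundle $A$ has positive degree.
So $K_{Y'}-2NA$ has negative degree for large $N$, and none of its positive multiples has a
nonzero section.
\end{proof}

\begin{proposition}\label{bundle}
Let $Y$ be bimeromorphic to a torus of positive dimension. There is a fibration $X\to Y$ whose
fibers are two-dimensional tori and such that $\kappa(X)=-\infty$.
\end{proposition}

\begin{proof}
The polynomial $x^4+x+1$ has Galois group $S_4$ and non-real roots
$\alpha,\overline\alpha,\beta,\overline\beta$, with $|\alpha\beta|=1$. It is not reciprocal, so
$|\alpha|\neq1$. As $\alpha\beta$ is Galois conjugate to $|\alpha|^2$, it is not a root of
unity. The map $x\mapsto(\alpha,\beta)$ embeds $\Z[x]/(x^4+x+1)$ as a lattice in $\C^2$.
Multiplication by $x$ induces an automorphism $\gamma$ of the quotient torus $T$, which acts on
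$H^0(T,K_T)$ by $\alpha\beta$.

The bimeromorphic map from $Y$ to a torus is holomorphic, so by pulling back we may assume that
$Y$ is a torus. Let $X\to Y$ be the bundle with fiber $T$ given by a surjection
$\pi_1(Y)\to\langle\gamma\rangle$. Then $K_X$ is the pull-back of a unitary flat line bundle
whose character has infinite order. No positive power of this bundle has a nonzero section.
\end{proof}

\end{document}
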